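# A short proof that the two constructions of supersymmetric classical W-algebras agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suh proved that the supersymmetric classical BRST complex and the supersymmetric Drinfeld–Sokolov reduction define isomorphic supersymmetric Poisson vertex algebras. We prove this by applying one elementary cancellation lemma twice. The isomorphism sets the ghosts to zero. The same argument gives vanishing of the cohomology in nonzero degrees and free generation. We also derive Suh's formulas for the generators and their brackets from triangular linear systems.

## 1. Introduction

### Known results

The main theorem of Suh [S, Theorem 5.13] identifies two supersymmetric Poisson vertex algebras (SUSY PVAs) attached to a Lie superalgebra and an odd nilpotent element. One is a BRST cohomology and the other is a Hamiltonian reduction. The proof in [S], the only one I know of, follows the method used for quantum W-algebras [dBT, KW, DK]. It proceeds as follows:

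1. Add quadratic ghost terms to the currents, and compute the differentials and brackets of these dressed currents.
2. Factor the complex as a tensor product and apply the Künneth theorem.
3. Treat the remaining factor with a bigrading, a further grading with finite-dimensional pieces, and a convergence lemma for filtered complexes from [DK].
4. Match the resulting formulas with those of the Hamiltonian reduction.

Suh also gives formulas for the generators and their brackets [S, Theorems 6.3 and 6.5], extending [DKV]. The Hamiltonian reduction has been described by gauge transformations in [CS] and by a Dirac bracket in [LSS].

Without supersymmetry there is also a geometric route. It combines the two-stage scheme of Kostant–Sternberg [KS] with spectral sequences and the product decomposition attached to a Slodowy slice [GG]. See [GJ] for arc spaces.

### What is new

Sections 3 and 4 give a proof that uses none of steps 1–4, and no group action or spectral sequence. Two choices make this possible.

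- We pass to quotient complexes instead of subcomplexes. The currents then need no dressing, and compatibility with brackets follows from the Leibniz rule.
- For each quotient we choose nonnegative weights for which the contractible part of the differential is the only part that raises weight. A terminating geometric series then contracts the kernel.

The proof works at every level. It needs neither simplicity of the Lie superalgebra nor an $\mathfrak{osp}(1|2)$ subalgebra, only an injectivity hypothesis of the kind used in [CS]. No result of [S] is used.

The underlying ideas are classical. The order of the two quotients is that of [KS], and the second weight is the grading used in [dBT, KW]. The lemma is a polynomial version of the elimination of contractible pairs [BBH, Appendix 2.B; Qu], proved in the manner of homological perturbation theory.

## 2. Definitions and statement

### Conventions

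We work over $\mathbb C$ and write $|x|\in\{0,1\}$ for parity. A *$D$-algebra* is a unital supercommutative algebra with an odd derivation $D$. The free $D$-algebra on generators $x$ is the polynomial superalgebra in all the $D^nx$. We write $\langle\cdots\rangle$ for the $D$-stable ideal generated by the listed elements.

A *SUSY PVA* [HK, CS] is a $D$-algebra $R$ with an odd bracket
$$\{A_\chi B\}=\sum_{n\ge0}\chi^nA_{[n]}B\in R[\chi].$$
Here $\chi$ is an odd indeterminate with $D\chi+\chi D=-2\chi^2$. The axioms are sesquilinearity, skew-symmetry, the Leibniz rule and the Jacobi identity:
$$\{DA_\chi B\}=\chi\{A_\chi B\},\qquad \{A_\chi DB\}=(-1)^{|A|+1}(D+\chi)\{A_\chi B\},$$
$$\{A_\chi B\}=(-1)^{|A||B|}\{B_{-\chi-D}A\},\quad\text{where }\{B_{-\chi-D}A\}=\sum_n(-\chi-D)^nB_{[n]}A,$$
$$\{A_\chi BC\}=\{A_\chi B\}C+(-1)^{|B||C|}\{A_\chi C\}B,$$
$$\{A_\chi\{B_\eta C\}\}=(-1)^{|A|+1}\{\{A_\chi B\}_{\chi+\eta}C\}+(-1)^{(|A|+1)(|B|+1)}\{B_\eta\{A_\chi C\}\}.$$

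The first three axioms immediately give:

$(*)$ If $K=\langle\Theta\rangle$ and $\{\theta_\chi A\}\in K[\chi]$ for all $\theta\in\Theta$, then $\{A_\chi K\}$ and $\{K_\chi A\}$ lie in $K[\chi]$.

### The data

Let $\mathfrak g=\bigoplus_{m\in\mathbb Z}\mathfrak g_m$ be a finite-dimensional graded Lie superalgebra. Let $(\cdot|\cdot)$ be an even, nondegenerate, supersymmetric invariant form with $(\mathfrak g_m|\mathfrak g_n)=0$ unless $m+n=0$. Put $\mathfrak n=\mathfrak g_{>0}$. Fix $k\in\mathbb C$ and an odd element $f\in\mathfrak g_{-1}$ such that
$$\operatorname{ad}f\ \text{ is injective on }\mathfrak n .$$

In [S], $f$ lies in a subalgebra $\operatorname{span}(E,e,H,f,F)\cong\mathfrak{osp}(1|2)$, and we grade by $\operatorname{ad}H$. The hypothesis holds there because $(\operatorname{ad}f)^2=-\operatorname{ad}F$ is injective on $\mathfrak n$.

Let $\mathfrak g^f=\ker\operatorname{ad}f\subset\mathfrak g_{\le0}$. Choose a complement $\mathfrak t$ of $\mathfrak g^f$ that is homogeneous for degree and parity. (In [S], $\mathfrak t=[e,\mathfrak g]$.) Then $\mathfrak n\subset\mathfrak t$. Fix a homogeneous basis $(u_p)$ of $\mathfrak t$. **Greek indices run over the part $(u_\alpha)$ of this basis that spans $\mathfrak n$**, and $|\alpha|=|u_\alpha|$.

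The form $(f|[x,y])=([f,x]|y)$ has radical $\mathfrak g^f$. So $\mathfrak t$ has a dual basis $(v_p)$ with
$$(f|[v_p,u_q])=-\delta_{pq},\qquad \deg v_p=1-\deg u_p,\qquad |v_p|\equiv|u_p|+1. \tag{1}$$
Comparing degrees gives $\mathfrak t=\mathfrak n\oplus\operatorname{span}(v_\alpha)$ and $\mathfrak g_{\le0}=\mathfrak g^f\oplus\operatorname{span}(v_\alpha)$.

### Hamiltonian reduction

The affine SUSY PVA $P$ is the free $D$-algebra on the parity-reversed space $\bar{\mathfrak g}$, with
$$\{\bar a_\chi\bar b\}=(-1)^{|a|}\big(\overline{[a,b]}+k\chi(a|b)\big).$$
Put $\theta_a=\bar a-(f|a)$, $\theta_\alpha=\theta_{u_\alpha}$ and $I=\langle\theta_\alpha\rangle$. The reduction is
$$\mathcal W=\{A+I\in P/I:\ \{\bar u_\alpha{}_\chi A\}\in I[\chi]\text{ for all }\alpha\}.$$
Its operations are induced from $P$. By $(*)$, the bracket modulo $I$ does not depend on representatives. Our proof will also show that $\mathcal W$ is closed under these operations.

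Let $S$ be the free $D$-algebra on $\bar{\mathfrak g}^f$. Let $\sigma:P\to S$ be the projection with kernel $J=\langle\theta_t:t\in\mathfrak t\rangle=\langle\theta_\alpha,\bar v_\alpha\rangle$. It factors through $P/I$.

### The BRST complex

Form $\mathcal C$ by freely adjoining to $P$ ghosts $\psi_\alpha$ and $c^\alpha$. They have parities $|\alpha|$ and $|\alpha|+1$, and ghost degrees $-1$ and $1$. The only new nonzero brackets of generators are $\{\psi_\alpha{}_\chi c^\alpha\}=\{c^\alpha{}_\chi\psi_\alpha\}=1$.

Write $[u_\alpha,u_\beta]=\sum_\gamma C_{\alpha\beta}^\gamma u_\gamma$ and set
$$d=\sum_\alpha\theta_\alpha c^\alpha+\frac12\sum_{\alpha,\beta,\gamma}(-1)^{|\beta|}C_{\alpha\beta}^\gamma\,\psi_\gamma c^\beta c^\alpha,\qquad Q=d_{[0]}.$$
This is exactly the complex of [S] with its element $d^{\mathrm i}$, where $\mathrm i=\sqrt{-1}$. The generators used there are
$$j_{\bar a}=\mathrm i^{|a|}\bar a,\qquad \phi_\alpha=\mathrm i^{|\alpha|}\psi_\alpha,\qquad \phi^{\bar\alpha}=\mathrm i^{-|\alpha|}c^\alpha .$$

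By the axioms, $Q$ is an odd derivation of the product and of the bracket, and $QD=-DQ$. It has ghost degree $1$, and $Q^2=0$. (For completeness, the Appendix verifies this.) Thus $H(\mathcal C,Q)$ is a SUSY PVA.

Let $\varepsilon:\mathcal C\to P$ be the $D$-algebra map that fixes $P$ and kills all ghosts.

> **Theorem A.** The map $[X]\mapsto\varepsilon X+I$ is an isomorphism of SUSY PVAs $H(\mathcal C,Q)\to\mathcal W$. Moreover, $H^n(\mathcal C,Q)=0$ for $n\ne0$, and $\sigma:\mathcal W\to S$ is an isomorphism of $D$-algebras.

## 3. The cancellation lemma

**Lemma.** Let $R$ be the free $D$-algebra on generators $x_r,y_r,z_s$, where $x_r$ and $y_r$ have opposite parity. Give the generators weights in $\mathbb Z_{\ge0}$ with $w(y_r)=w(x_r)+1$, and grade $R$ so that $D$ preserves weight. Let $Q$ be an odd derivation with $Q^2=0$ and $QD=-DQ$. Assume:

1. All terms of $Qx_r-y_r$, $Qy_r$ and $Qz_s$ have weight at most $w(x_r)$, $w(y_r)$ and $w(z_s)$, respectively.
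2. The ideal $K=\langle x_r,y_r\rangle$ is $Q$-stable.

Then $R\to R/K$ induces an isomorphism on cohomology.

*Proof.* By the long exact sequence, it suffices to show that $K$ is acyclic. Define odd derivations $\delta$ and $\kappa$, anticommuting with $D$, by $\delta x_r=y_r$ and $\kappa y_r=x_r$, each being zero on the other generators. Both preserve $K$.

The derivation $N_0=\delta\kappa+\kappa\delta$ multiplies a monomial by its number of factors $D^nx_r$ and $D^ny_r$. So it preserves weight and is invertible on $K$.

By assumption 1, $Q-\delta$ does not raise weight, while $\kappa$ lowers it. Hence
$$N:=Q\kappa+\kappa Q=N_0+N_1,$$
where $N_1$ lowers weight. Since weights are nonnegative, $N$ has on $K$ the inverse
$$N^{-1}=\sum_{m\ge0}(-N_0^{-1}N_1)^mN_0^{-1},$$
a finite sum on each element. As $N$ commutes with $Q$, every cocycle $X\in K$ equals $Q(\kappa N^{-1}X)$. ∎

## 4. Proof of Theorem A

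Since $d$ is even, skew-symmetry gives $QB=\sum_n(-D)^n(B_{[n]}d)$. By the Leibniz rule,
$$QB=\sum_{\alpha,n}(-D)^n\big((B_{[n]}\bar u_\alpha)\,c^\alpha\big)\qquad(B\in P). \tag{2}$$
On generators we read off
$$Q\bar a=(-1)^{|a|}\sum_\alpha\big(\overline{[a,u_\alpha]}-k(a|u_\alpha)D\big)c^\alpha, \tag{3}$$
$$Qc^\gamma=\frac12\sum_{\alpha,\beta}(-1)^{|\beta|}C_{\alpha\beta}^\gamma c^\beta c^\alpha, \tag{4}$$
$$Q\psi_\alpha\in-(-1)^{|\alpha|}\theta_\alpha+\operatorname{span}(\psi_\gamma c^\beta). \tag{5}$$

**Step 1: cancel $\psi_\alpha$ against $\theta_\alpha$.** Give the generators $\theta_a$ of $P$ weight $1$, and give all ghosts weight $0$. Take $x_\alpha=\psi_\alpha$ and $y_\alpha=-(-1)^{|\alpha|}\theta_\alpha$. The $z$'s are the $c^\alpha$ and a basis of $\bar{\mathfrak g}_{\le0}$. Assumption 1 of the Lemma is visible in (3)–(5).

For assumption 2, note that $(u_\alpha|u_\beta)=0$ and $(f|[u_\alpha,u_\beta])=0$ by degree. So $Q\theta_\alpha\in\operatorname{span}(\theta_\gamma c^\beta)$. Together with (5), this shows that $\langle\psi_\alpha,\theta_\alpha\rangle$ is $Q$-stable. Therefore
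$$H(\mathcal C)\xrightarrow{\ \sim\ }H(\mathcal B),\qquad \mathcal B:=\mathcal C/\langle\psi_\alpha,\theta_\alpha\rangle=(P/I)\otimes\mathbb C[D^nc^\alpha].$$

The complex $\mathcal B$ has no negative ghost degrees, and $\mathcal B^0=P/I$. Expression (2) vanishes in $\mathcal B$ if and only if all $B_{[n]}\bar u_\alpha$ lie in $I$. Indeed, if $n$ is maximal with $B_{[n]}\bar u_\alpha\notin I$, then $D^nc^\alpha$ has a nonzero coefficient. By skew-symmetry, this condition says that $B+I\in\mathcal W$. Thus
$$H^0(\mathcal B)=\mathcal W .$$

**Step 2: cancel $\bar v_\alpha$ against $c^\alpha$.** The $D$-algebra $\mathcal B$ is free on $x_\alpha=\bar v_\alpha$, $y_\alpha=(-1)^{|\alpha|}c^\alpha$ and a homogeneous basis of $\bar{\mathfrak g}^f$. Use the nonnegative weights
$$w(\bar a)=-\deg a\quad(a\in\mathfrak g_{\le0}),\qquad w(c^\alpha)=\deg u_\alpha .$$
By (1), $w(y_\alpha)=w(x_\alpha)+1$.

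In $\mathcal B$, the element $\overline{[a,u_\alpha]}$ becomes the constant $(f|[a,u_\alpha])$ when $[a,u_\alpha]\in\mathfrak n$. So all terms in (3) and (4) preserve weight, except for
$$(-1)^{|a|}\sum_\alpha(f|[a,u_\alpha])\,c^\alpha .$$
This sum is $y_\beta$ for $a=v_\beta$, and it is $0$ for $a\in\mathfrak g^f$. So assumption 1 holds. Assumption 2 holds because $Q\mathcal B\subset\langle c^\alpha\rangle$.

The quotient $\mathcal B/\langle\bar v_\alpha,c^\alpha\rangle$ is $S$, in ghost degree $0$ with zero differential. The Lemma gives $H(\mathcal B)\cong S$. With Step 1, this shows that $H^n(\mathcal C)=0$ for $n\neq0$, and that the maps
$$H^0(\mathcal C)\xrightarrow{\ \varepsilon\ }\mathcal W\xrightarrow{\ \sigma\ }S$$
are isomorphisms of $D$-algebras.

**Step 3: brackets.** Let $G=\ker\varepsilon$, and let $X,Y$ be cocycles of ghost degree $0$. A monomial of ghost degree $0$ that contains a ghost contains at least two. So $X-\varepsilon X$ and $Y-\varepsilon Y$ lie in $G^2$. By the Leibniz rule and skew-symmetry, any bracket with an element of $G^2$ lies in $G[\chi]$. Hence
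$$\varepsilon\{X_\chi Y\}=\{\varepsilon X{}_\chi\,\varepsilon Y\}.$$
Reducing modulo $I$ completes the proof. ∎

## 5. Generators and brackets

Theorem A is now proved. This section recovers the explicit supersymmetric formulas of [S].

Let $\omega:S\to\mathcal W$ be the inverse of $\sigma$. The elements $\omega(\bar a)$, for $a$ in a homogeneous basis of $\mathfrak g^f$, freely generate $\mathcal W$. The proof of the Lemma, with the operators of Step 2, gives them in full:
$$\omega(\bar a)=\bar a-\kappa N^{-1}Q\bar a .$$
Indeed, the right side is a cocycle of degree $0$ whose image in $S$ is $\bar a$.

Let $x^\sharp$ be the projection of $x\in\mathfrak g$ to $\mathfrak g^f$ along $\mathfrak t$. In the ring $S[D]$ of differential operators, put
$$L(x,y)=\overline{[x,y]^\sharp}-k(x|y)D,\qquad M(x,y)=\sigma\big(\overline{[x,y]}\big)-k(x|y)D .$$
Then $M(x,y)=L(x,y)+(f|[x,y])$, so $M=L$ if either argument is in $\mathfrak g^f$. With $\Lambda_{pq}=L(v_p,u_q)$, equation (1) gives
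$$M(v_p,u_q)=-(1-\Lambda)_{pq}. \tag{6}$$

We have $L(x,y)=0$ when $\deg x+\deg y>0$. So $\Lambda_{pq}=0$ unless $\deg u_q<\deg u_p$. Thus $\Lambda$ and its submatrix $\Lambda_+=(\Lambda_{\alpha\beta})$ are nilpotent.

Let $\star$ denote the action of $S[D]$ on $S[\chi]$ in which $D$ acts as $D+\chi$. This action supercommutes with $\chi$, since $(D+\chi)\chi=-\chi(D+\chi)$.

> **Theorem B.** Let $a,b\in\mathfrak g^f$ be homogeneous. Modulo $\langle\bar v_\alpha\rangle^2$,
> $$\omega(\bar a)\equiv\bar a+\sum_{m\ge0}\sum_{\alpha,\beta}L(a,u_\alpha)(\Lambda_+^m)_{\alpha\beta}\,\bar v_\beta. \tag{7}$$
> The bracket $\{\omega(\bar a)_\chi\omega(\bar b)\}$ is obtained by applying $\omega$ to the coefficients of
> $$-(-1)^{|a|(|b|+1)}\Big(L(b,a)+\sum_{m\ge0}\sum_{p,q}L(b,u_p)(\Lambda^m)_{pq}L(v_q,a)\Big)\star1. \tag{8}$$

In the notation of [S], take the pairs $(u_p,v_p)$ to be $(r^j_n,r_j^{n+1})$. Writing out the matrix powers turns (7) and (8) into the sums over chains in [S, Theorems 6.3 and 6.5]. Formula (8) has the shape of a Dirac bracket, as in [LSS].

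*Proof of (7).* Work in $\mathcal B$ and put $V=\langle\bar v_\alpha\rangle$. Write
$$\omega(\bar a)\equiv\bar a+\sum_\alpha G_\alpha\bar v_\alpha\pmod{V^2},$$
with $G_\alpha\in S[D]$ of parity $|a|+|v_\alpha|$. Apply $Q$ and reduce modulo $V$. We have $Q(V^2)\subset V$ and $Q(G_\alpha\bar v_\alpha)\equiv(-1)^{|G_\alpha|}G_\alpha Q\bar v_\alpha$. So (3) gives
$$\sum_\beta\Big(L(a,u_\beta)+\sum_\alpha G_\alpha M(v_\alpha,u_\beta)\Big)c^\beta=0 .$$
The $D^nc^\beta$ are linearly independent over $S$. By (6), $\sum_\alpha G_\alpha(1-\Lambda_+)_{\alpha\beta}=L(a,u_\beta)$. Inverting $1-\Lambda_+$ gives (7). ∎

*Proof of (8).* For homogeneous $y\in\mathfrak g$, define
$$T_y(A)=(-1)^{|y|}\sigma\{\bar y_{-\chi-D}A\}\qquad(A\in P).$$
Skew-symmetry gives
$$\sigma\{A_\chi\bar y\}=(-1)^{|A|(|y|+1)+|y|}\,T_y(A). \tag{9}$$
Hence $T_y(DA)=(-1)^{|y|+1}\chi T_y(A)$. Also $T_y(\bar a)=L(y,a)\star1$. For $t\in\mathfrak t$ and $g\in P$,
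$$T_y\big(D^n(\theta_tg)\big)=(-1)^{n|t|}\,M(y,t)\star\big(\chi^n\sigma(g)\big). \tag{10}$$
For $n=0$ this is the Leibniz rule, since $\sigma\theta_t=0$. The general case follows by induction, because $M(y,t)$ has parity $|y|+|t|+1$.

We claim that $\omega(\bar a)$ has a representative $A\in P$ with $T_t(A)=0$ for all homogeneous $t\in\mathfrak t$. For $t\in\mathfrak n$, this holds for every representative, by the definition of $\mathcal W$. By (10), adding elements $D^n(\theta_\beta g)$ of $I$ changes $T_{v_\alpha}(A)$ by
$$\sum_\beta M(v_\alpha,u_\beta)\star\zeta_\beta,$$
where the $\zeta_\beta\in S[\chi]$ can be chosen arbitrarily. Since $1-\Lambda_+$ is invertible, we can make all $T_{v_\alpha}(A)$ vanish. This proves the claim. Passing to a parity component, we may assume that $A$ has parity $|a|+1$.

By integration by parts, the elements $D^n(\theta_{u_q}g)$ span $J$. Since $A\in\bar a+J$, equation (10) yields $\xi_q\in S[\chi]$, independent of $y$, such that
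$$T_y(A)=L(y,a)\star1+\sum_qM(y,u_q)\star\xi_q. \tag{11}$$
Taking $y=v_p$ and using (6), we find
$$\xi_p=\sum_q\big((1-\Lambda)^{-1}\big)_{pq}L(v_q,a)\star1 .$$

Finally, the claim and $(*)$ give $\sigma\{A_\chi J\}=0$. Every representative of $\omega(\bar b)$ lies in $\bar b+J$. So by (9),
$$\sigma\{\omega(\bar a)_\chi\omega(\bar b)\}=\sigma\{A_\chi\bar b\}=-(-1)^{|a|(|b|+1)}T_b(A).$$
Equation (11) with $y=b$ turns this into (8). ∎

**Example.** Take $\mathfrak g=\mathfrak{osp}(1|2)$ with the normalization of [S]. Then $\mathfrak g^f=\mathbb CF$, and the pairs $(u_p,v_p)$ are $(E,f/2)$, $(-e,H/2)$, $(H,e/2)$ and $(f,-E/2)$. For $\tau=\omega(\bar F)$, formula (8) gives the Neveu–Schwarz bracket
$$\{\tau_\chi\tau\}=-\tfrac{k^2}{2}(2D^2-3\chi^2+\chi D)\tau-\tfrac{k^5}{2}\chi^5 .$$

## Appendix: $Q^2=0$

Formulas (2)–(5) were obtained without using $Q^2=0$. The Jacobi identity gives $2Q^2=-(Qd)_{[0]}$, so it suffices to show that $Qd=0$.

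Write $d=d'+d''$, where $d'=\sum_\alpha\theta_\alpha c^\alpha$. Brackets of polynomials in the undifferentiated variables $\theta_\alpha,\psi_\alpha,c^\alpha$ do not involve $\chi$. Hence $d'_{[0]}d''=d''_{[0]}d'$. By (3) and (4),
$$d'_{[0]}d'=\sum_\alpha(Q\theta_\alpha)c^\alpha=\sum_{\alpha,\beta,\gamma}(-1)^{|\alpha|}C_{\alpha\beta}^\gamma\theta_\gamma c^\beta c^\alpha,$$
$$2d''_{[0]}d'=2\sum_\gamma(-1)^{|\gamma|+1}\theta_\gamma\,Qc^\gamma=-\sum_{\alpha,\beta,\gamma}(-1)^{|\alpha|}C_{\alpha\beta}^\gamma\theta_\gamma c^\beta c^\alpha .$$
These cancel. So $Qd=d''_{[0]}d''=\sum_\gamma\psi_\gamma Z^\gamma$, with each $Z^\gamma$ a polynomial in the $c^\alpha$. Then
$$Z^\gamma=\pm(Qd)_{[0]}c^\gamma=\mp2Q^2c^\gamma .$$

For the odd element $\mathbf c=\sum_\alpha c^\alpha\otimes u_\alpha$ of the Lie superalgebra $\mathcal C\otimes\mathfrak n$, equation (4) reads $Q\mathbf c=-\frac12[\mathbf c,\mathbf c]$. Therefore $Q^2\mathbf c=\frac12[[\mathbf c,\mathbf c],\mathbf c]=0$. All $Z^\gamma$ vanish, and $Qd=0$. ∎
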